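\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Dimension-free bounds for the number of Markov generators}
\author{Claude}
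\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov matrix $M$ may be the exponential of several rate matrices, called its Markov generators. For matrices with distinct eigenvalues, Casanellas, Fern\'andez-S\'anchez and Roca-Lacostena bounded the number of generators and derived an embeddability criterion. We prove two bounds that do not depend on the size of $M$. First, each conjugate pair $\mu,\bar\mu$ of eigenvalues contributes a factor of at most $\lfloor 1-\frac3\pi\log|\mu|\rfloor$. In particular, there is at most one generator if all non-real eigenvalues have modulus greater than $e^{-\pi/3}$. Second, all generators belong to an explicit list of at most $\det(M)^{-1/8}$ logarithms of $M$. Both bounds are optimal up to the constants: $3$ cannot be lowered below $1$, nor $1/8$ below $1/16$. For normal matrices we find the exact maximum number of generators under a lower bound $e^{-m\pi}$, $m\in\mathbb{N}$, on the moduli of the non-real eigenvalues.
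\end{abstract}

\section{Introduction}

A homogeneous continuous-time Markov chain with rate matrix $Q$, observed at integer times, has transition matrix $M=e^Q$. A Markov matrix of this form is \emph{embeddable}, and $Q$ is a \emph{Markov generator} of it. The embedding problem, which goes back to Elfving \cite{Elfving}, asks whether a given $M$ has a generator. Speakman \cite{Speakman} showed that there can be more than one, so one also wants to know their number, which we denote by $N(M)$.

Suppose that the $n\times n$ matrix $M$ has distinct eigenvalues and positive determinant. Let $\mu_1,\dots,\mu_s$ be its eigenvalues in the open upper half-plane, and put
\[
r_j=-\log|\mu_j|,\qquad T=-\log\det(M).
\]
A generator is then determined by the branch of the logarithm that it takes at each $\mu_j$, and only finitely many branches can occur \cite{Cuthbert73,Singer,Israel,Davies}. The best general estimate that we know of is due to Casanellas, Fern\'andez-S\'anchez and Roca-Lacostena \cite[Theorem 4.5 and Remark 4.6]{CFR}. Using a theorem of Runnenburg \cite{Runnenburg} and a bound in terms of the trace, they confine the branches to a box and obtain
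\begin{equation}\label{eq:old}
N(M)\le\prod_{j=1}^s\Big\lfloor 1+\frac{\beta_j}{\pi}\Big\rfloor,\qquad
\beta_j=\min\Big\{\sqrt{2Tr_j-r_j^2},\ r_j\cot\frac\pi n\Big\}.
\end{equation}
They deduce that $N(M)\le\lfloor 1+\sqrt3\,T/(2\pi)\rfloor^s$, and they leave open whether \eqref{eq:old} is sharp. They also solve the embedding problem for $n=4$; see \cite{BS} for another treatment of $n\le4$.

The factors in \eqref{eq:old} deteriorate as the matrix grows. If all $r_j$ are equal to a fixed $r>0$, then $T\ge2sr$ and $n>2s$, so each factor grows at least like $\sqrt s$. We show that the true count behaves differently.

\begin{thm}\label{thm:main}
Let $M$ be an embeddable Markov matrix of any size, in which every eigenvalue other than $1$ has a single Jordan block. Let $\mu_1,\dots,\mu_s$ be its different eigenvalues with positive imaginary part, and let $r_j=-\log|\mu_j|$. Then
\begin{enumerate}
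\item[i)] $\displaystyle N(M)\le\prod_{j=1}^s\Big\lfloor 1+\frac{3r_j}{\pi}\Big\rfloor$;
\item[ii)] $N(M)\le\det(M)^{-1/8}$.
\end{enumerate}
Conversely, for any prescribed $r_1,\dots,r_s>0$ there is such a matrix with $N(M)\ge\prod_j\lceil r_j/\pi\rceil$, and for any $\delta\in(0,1)$ there is one with $\det(M)\ge\delta$ and $N(M)\ge\frac12\delta^{-1/16}$. These matrices can be chosen with distinct eigenvalues.
\end{thm}

Thus \eqref{eq:old} is far from sharp for large matrices. Part ii) comes with an embeddability criterion that requires testing at most $\det(M)^{-1/8}$ logarithms (Theorem \ref{thm:criterion}). Part i) gives uniqueness of the generator when all $|\mu_j|>e^{-\pi/3}\approx0.351$, whereas the known spectral threshold $e^{-\pi\tan(\pi/n)}$ of Davies \cite{Davies} tends to $1$ with $n$.

We do not determine the best constant in i) for general matrices. For normal matrices (Definition \ref{def:normal}) we have the following exact result.

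\begin{thm}\label{thm:normal}
Let $M$ be as in Theorem \ref{thm:main} and normal, and let $m\ge1$ be an integer. If $|\mu_j|>e^{-m\pi}$ for all $j$, then $N(M)\le m^s$. For all $m,s\ge1$ this bound is attained, and it fails if $e^{-m\pi}$ is replaced by a smaller number.
\end{thm}

The earlier bounds locate each eigenvalue of a generator separately. For a single eigenvalue $\lambda$, Runnenburg's estimate $|\Imag\lambda|\le|\Real\lambda|\cot(\pi/n)$ cannot be improved. To prove i), we compare two generators and treat together all the eigenvalues at which they differ (Theorem \ref{thm:pair}). We use Dirichlet forms with respect to a stationary distribution, a standard tool; see \cite{KOI,XKDI} for related bounds on imaginary parts. The main step is a quantitative, vector-valued version of the classical argument that passes from a peripheral eigenvector $f$ of a positive operator to $f^2/|f|$ (see \cite{Rota}).

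Section \ref{sec:prelim} describes the logarithms that can be generators. Section \ref{sec:bounds} contains the eigenvalue inequalities, and Section \ref{sec:count} derives the upper bounds and the criterion from them. In Section \ref{sec:sharp} we construct the examples and complete the proofs of both theorems. Section \ref{sec:ident} treats uniqueness of the generator, and Section \ref{sec:disc} states what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{Markov matrix} is a non-negative square matrix with row sums $1$. A \emph{rate matrix} is a real square matrix with non-negative off-diagonal entries and row sums $0$. By Gershgorin's theorem, every non-zero eigenvalue of a rate matrix has negative real part. We regard column vectors as functions on the set of states and write $\one$ for the constant function $1$. The range of a matrix $X$ is $\ran X$, and sums over its spectrum $\sigma(X)$ are taken with algebraic multiplicities.

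\begin{assumption}\label{ass}
$M$ is a Markov matrix, and every eigenvalue $\mu\ne1$ of $M$
\begin{enumerate}
\item[a)] has geometric multiplicity one;
\item[b)] satisfies $|\mu|<1$ and $\mu\notin(-\infty,0]$.
\end{enumerate}
\end{assumption}

For such a matrix we keep the notation $\mu_j$, $r_j$, $T$ of the introduction. Note that $r_j>0$ and
\begin{equation}\label{eq:sumr}
2\sum_{j=1}^s r_j\le T.
\end{equation}
The principal logarithm $\Log(M)$ acts on the generalized eigenspace of $\mu$ as
\begin{equation}\label{eq:series}
(\log|\mu|+i\Arg\mu)\,I+\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,(\mu^{-1}M-I)^l ,
\end{equation}
where the sum is finite. Let $E_j$ be the spectral projection of $M$ for $\mu_j$, and for $k\in\ZZ^s$ put
\[
\Log_k(M)=\Log(M)+2\pi i\sum_{j=1}^s k_j\,(E_j-\overline{E_j}).
\]
These are pairwise different real logarithms of $M$. They are polynomials in $M$, so they commute. The next lemma is standard (compare \cite[Proposition 4.3]{CFR} and \cite{BS}).

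\begin{lemma}\label{lem:logs}
Let $M$ be a Markov matrix satisfying a), and let $Q$ be a generator of $M$. Then $M$ satisfies b), and $Q=\Log_k(M)$ for some $k\in\ZZ^s$.
\end{lemma}

\begin{proof}
The eigenvalues of $M$ are the exponentials of those of $Q$. Hence they are non-zero, and they have modulus less than $1$ unless they equal $1$.

The matrix $Q$ preserves the generalized eigenspace $V_\mu$ of each $\mu\in\sigma(M)$, and it has only one eigenvalue $\lambda_\mu$ there. For $\mu\ne1$ this follows from a), because eigenvectors of $Q$ are eigenvectors of $M$. For $\mu=1$ it holds because $Q$ has no non-zero eigenvalue on the imaginary axis. On $V_\mu$, the map $Q-\lambda_\mu I$ is therefore a nilpotent logarithm of $\mu^{-1}M$, so it equals the series in \eqref{eq:series}. Since $Q$ is real, $\lambda_{\bar\mu}=\overline{\lambda_\mu}$. In particular, if $\mu$ is real, then $\lambda_\mu$ is real and $\mu>0$. Both claims follow.
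\end{proof}

A row vector $p$ with positive entries defines the inner product
\[
\ip fg=\sum_a p_a\,\overline{f(a)}\,g(a)
\]
on $\CC^n$. Adjoints, orthonormality and the trace norm $\|\cdot\|_1$ (the sum of the singular values) refer to this inner product. If $X$ is a real matrix with $X\one=0$ and $pX=0$, then expanding the right-hand side gives
\begin{equation}\label{eq:green}
\ip f{Xg}+\ip{Xf}g=-\sum_{a\ne b}p_aX_{ab}\,\overline{(f(a)-f(b))}\,(g(a)-g(b)).
\end{equation}

\begin{defi}\label{def:normal}
A Markov matrix is \emph{normal} if it commutes with its adjoint for some positive $p$.
\end{defi}

For an irreducible chain, this means that $M$ commutes with its time reversal.

\section{Bounds on the eigenvalues of one and two rate matrices}\label{sec:bounds}

\subsection{One rate matrix}

\begin{lemma}\label{lem:ellipsoid}
Every rate matrix $Q$ satisfies
\[
\sum_{\lambda\in\sigma(Q),\ \lambda\ne0}\frac{(\Imag\lambda)^2}{|\Real\lambda|}\le-\tr Q .
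\]
\end{lemma}

\begin{proof}
Suppose first that $Q$ is irreducible, and take $p>0$ with $pQ=0$. By Schur's theorem there is an orthonormal basis $f_1,\dots,f_n$ such that the eigenvalues of $Q$ are
\[
\lambda_j=\ip{f_j}{Qf_j}=\sum_{a\ne b}p_aQ_{ab}\,\overline{f_j(a)}\,(f_j(b)-f_j(a)).
\]
The Cauchy--Schwarz inequality and \eqref{eq:green} give
\[
|\lambda_j|^2\le 2\,|\Real\lambda_j|\sum_a p_a|Q_{aa}|\,|f_j(a)|^2 .
\]
For each state $a$ we have $\sum_jp_a|f_j(a)|^2=1$. Hence $\sum_{\lambda_j\ne0}|\lambda_j|^2/|\Real\lambda_j|\le-2\tr Q$. Subtracting $\sum_j|\Real\lambda_j|=-\tr Q$ proves the claim.

In general, apply this to $Q+\varepsilon(\frac1n\one\one^t-I)$, whose spectrum is obtained from that of $Q$ by keeping one zero and subtracting $\varepsilon$ from the other eigenvalues. Then let $\varepsilon\to0^+$.
\end{proof}

\subsection{Two commuting rate matrices}

\begin{thm}\label{thm:pair}
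Let $Q$ and $Q'$ be commuting rate matrices, and put $S=\frac12(Q+Q')$ and $W=\frac12(Q-Q')$. If $W$ is diagonalizable and $\sigma(W)\subset i\RR$, then
\[
\sum_{\lambda\in\sigma(W)}|\lambda|\le-3\tr\big(S|_{\ran W}\big).
\]
\end{thm}

The proof needs three lemmas. In all of them, $S+W$ and $S-W$ are rate matrices and $p$ is a positive vector with $pS=pW=0$. In particular,
\begin{equation}\label{eq:dom}
|W_{ab}|\le S_{ab}\qquad(a\ne b).
\end{equation}
We use the two quadratic forms
\begin{align*}
\cE(f)&=-\Real\ip f{Sf}=\frac12\sum_{a\ne b}p_aS_{ab}\,|f(a)-f(b)|^2,\\
\cA(f)&=\Imag\ip f{Wf}=\sum_{a\ne b}p_aW_{ab}\Imag\big(\overline{f(a)}f(b)\big),
\end{align*}
where the second expression for $\cE$ comes from \eqref{eq:green}. Given $f_1,\dots,f_d\in\CC^n$, define pointwise
\begin{equation}\label{eq:gh}
\rho=\Big(\sum_j|f_j|^2\Big)^{1/2},\qquad e_l=f_l/\rho,\qquad g_{jl}=f_j\,e_l,\qquad h_{jl}=f_j\,\overline{e_l},
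\end{equation}
with $e_l=0$ where $\rho=0$. The first lemma says that passing from the $f_j$ to the $g_{jl}$ doubles $\cA$, up to a loss controlled by $\cE$.

\begin{lemma}\label{lem:double}
For any $f_1,\dots,f_d\in\CC^n$,
\[
\sum_j\cA(f_j)-\frac12\sum_{j,l}\cA(g_{jl})\ \le\ \sum_j\cE(f_j)-\frac12\sum_{j,l}\cE(h_{jl}).
\]
\end{lemma}

\begin{proof}
Fix $a\ne b$, and put $D=\rho(a)\rho(b)$ and $\kappa=\sum_l\overline{e_l(a)}e_l(b)$. Then
\[
\sum_j\overline{f_j(a)}f_j(b)=D\kappa,\quad
\sum_{j,l}\overline{g_{jl}(a)}g_{jl}(b)=D\kappa^2,\quad
\sum_{j,l}\overline{h_{jl}(a)}h_{jl}(b)=D|\kappa|^2,
\]
and $\sum_{j,l}|h_{jl}|^2=\rho^2$. So the coefficient of $p_aW_{ab}$ on the left-hand side is
\[
D\Imag\big(\kappa-\tfrac12\kappa^2\big)=-\tfrac12D\Imag\big((1-\kappa)^2\big),
\]
which has absolute value at most $\frac12D|1-\kappa|^2$. The coefficient of $p_aS_{ab}$ on the right-hand side is
\[
\tfrac14\big(\rho(a)^2+\rho(b)^2\big)-D\Real\kappa+\tfrac12D|\kappa|^2
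=\tfrac14\big(\rho(a)-\rho(b)\big)^2+\tfrac12D|1-\kappa|^2 .
\]
By \eqref{eq:dom}, the inequality holds term by term.
\end{proof}

\begin{lemma}\label{lem:bessel}
Suppose that $\sum_j|\ip{f_j}\varphi|^2\le\gamma\|\varphi\|^2$ for all $\varphi\in\CC^n$. Then
\[
\sum_j\cA(f_j)\le\sum_j\cE(f_j)+\frac\gamma4\,\|W\|_1 .
\]
\end{lemma}

\begin{proof}
The family $(g_{jl})$ satisfies the same hypothesis, because $\sum_l|e_l|^2\le1$:
\[
\sum_{j,l}|\ip{g_{jl}}\varphi|^2=\sum_l\sum_j|\ip{f_j}{\overline{e_l}\,\varphi}|^2\le\gamma\sum_l\|\overline{e_l}\,\varphi\|^2\le\gamma\|\varphi\|^2 .
\]
We have $\cA(f)=\ip f{Af}$ for the self-adjoint operator $A=(W-W^*)/(2i)$. Its trace vanishes because $W$ is real, so its positive eigenvalues add up to $\frac12\|A\|_1\le\frac12\|W\|_1$. Expanding in an orthonormal eigenbasis of $A$, we get $\sum_{j,l}\cA(g_{jl})\le\frac\gamma2\|W\|_1$. Now apply Lemma \ref{lem:double} and use $\cE(h_{jl})\ge0$.
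\end{proof}

Since $W$ need not be normal, its eigenvalues do not control its trace norm. We bound that norm by applying Lemma \ref{lem:bessel} to the singular vectors of $W$.

\begin{lemma}\label{lem:norm}
If $SW=WS$, then $\|W\|_1\le4R$, where $R=-\tr(S|_{\ran W})$.
\end{lemma}

\begin{proof}
Take a real singular value decomposition $Wv_j=\sigma_ju_j$, $j=1,\dots,d$, where $(u_j)$ and $(v_j)$ are real orthonormal bases of $\ran W$ and $(\ker W)^\perp$. Both $\ran W$ and $\ker W$ are invariant under $S$, and $W$ induces an isomorphism $\CC^n/\ker W\to\ran W$ that commutes with $S$. Therefore
\[
\sum_j\cE(u_j)=R,\qquad \sum_j\cE(v_j)=-\tr S+\tr(S|_{\ker W})=R .
\]
Put $f_j=(u_j+iv_j)/\sqrt2$. Then $\cE(f_j)=\frac12(\cE(u_j)+\cE(v_j))$, so $\sum_j\cE(f_j)=R$. Moreover, $|\ip{f_j}\varphi|^2\le|\ip{u_j}\varphi|^2+|\ip{v_j}\varphi|^2$, so Lemma \ref{lem:bessel} applies with $\gamma=2$ and gives
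\[
\sum_j\cA(f_j)\le R+\tfrac12\|W\|_1 .
\]
On the other hand, $\cA(f_j)=\frac12(\ip{u_j}{Wv_j}-\ip{Wu_j}{v_j})$ and $\sigma_j=\ip{u_j}{Wv_j}$. By \eqref{eq:green} and \eqref{eq:dom},
\[
\sigma_j-\cA(f_j)=-\frac12\sum_{a\ne b}p_aW_{ab}\,(u_j(a)-u_j(b))(v_j(a)-v_j(b))\le\cE(f_j).
\]
Summing over $j$, we obtain $\|W\|_1\le2R+\frac12\|W\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Assume first that there is a positive $p$ with $pS=pW=0$, and let $R$ be as in Lemma \ref{lem:norm}. Let $H$ be the sum of the eigenspaces of $W$ whose eigenvalues have positive imaginary part. Then $\ran W=H\oplus\overline H$. Both summands are invariant under $S$, and the traces of $S$ on them are conjugate. So an orthonormal basis $(f_j)$ of $H$ satisfies
\[
\sum_j\cA(f_j)=\frac12\sum_{\lambda\in\sigma(W)}|\lambda|,\qquad\sum_j\cE(f_j)=\frac R2 .
\]
Lemma \ref{lem:bessel} with $\gamma=1$ and Lemma \ref{lem:norm} give $\frac12\sum|\lambda|\le\frac R2+R$, as required.

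In general, order the states so that $S$ is block triangular with irreducible diagonal blocks (blocks of size one count as irreducible). By \eqref{eq:dom}, $W$ has the same block triangular shape. Corresponding diagonal blocks $S_0$ and $W_0$ commute. Each $W_0$ is annihilated by the minimal polynomial of $W$, so it is diagonalizable with spectrum in $i\RR$. If a polynomial $q$ vanishes at $0$ and equals $1$ at the non-zero eigenvalues of $W$, then $\tr(S|_{\ran W})=\tr(Sq(W))$, and likewise for each block. Hence both sides of the inequality are additive over the diagonal blocks, and it suffices to treat one pair $S_0,W_0$.

The row sums of $S_0$ are non-positive. By the Perron--Frobenius theorem, $S_0$ has a simple eigenvalue $-c\le0$ with a positive right eigenvector $x$ and a positive left eigenvector $y$. Since $W_0$ is real and commutes with $S_0$, both are eigenvectors of $W_0$ with real eigenvalue. Thus $W_0x=0$ and $yW_0=0$. With $X=\mathrm{diag}(x)$, the matrices
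\[
\widetilde S=X^{-1}S_0X+cI,\qquad\widetilde W=X^{-1}W_0X
\]
fall under the first case, with $p=yX$. Therefore
\[
\sum_{\lambda\in\sigma(W_0)}|\lambda|\le-3\tr(S_0|_{\ran W_0})-3c\operatorname{rank}W_0\le-3\tr(S_0|_{\ran W_0}).\qedhere
\]
\end{proof}

\section{Embeddability and generators for matrices of any size}\label{sec:count}

Throughout this section, $M$ satisfies Assumption \ref{ass}.

\begin{thm}\label{thm:separation}
If $\Log_k(M)$ and $\Log_{k'}(M)$ are rate matrices and $k\ne k'$, then there is an index $j$ such that
\begin{equation}\label{eq:sep}
0<|k_j-k'_j|\le\frac{3r_j}\pi .
\end{equation}
Consequently, $N(M)\le\prod_j\lfloor1+3r_j/\pi\rfloor$.
\end{thm}

\begin{proof}
The two matrices commute, and half their difference is
\[
W=\pi i\sum_{j\in J}(k_j-k'_j)(E_j-\overline{E_j}),\qquad J=\{j:k_j\ne k'_j\}.
\]
This matrix is diagonalizable with spectrum in $i\RR$. Its range is the sum of the generalized eigenspaces of $\mu_j$ and $\overline{\mu_j}$ for $j\in J$. On these two spaces, the eigenvalues of the mean $S$ have real part $-r_j$. If $d_j$ is the algebraic multiplicity of $\mu_j$, Theorem \ref{thm:pair} gives
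\[
2\pi\sum_{j\in J}d_j|k_j-k'_j|\le6\sum_{j\in J}d_jr_j .
\]
Hence \eqref{eq:sep} holds for some $j\in J$.

Let $m_j=\lfloor1+3r_j/\pi\rfloor$, so that $m_j>3r_j/\pi$. By \eqref{eq:sep}, the reduction map $\ZZ^s\to\prod_j\ZZ/m_j\ZZ$ is injective on the set of those $k$ for which $\Log_k(M)$ is a rate matrix. Lemma \ref{lem:logs} now gives the bound.
\end{proof}

\begin{rk}
By \cite[Lemma 3.1]{CFR}, every generator $\Log_k(M)$ satisfies $|\Arg\mu_j+2\pi k_j|\le\beta_j$ for all $j$. So the same proof allows $\min\{3r_j,\beta_j\}$ in place of $3r_j$, which refines \eqref{eq:old} factor by factor. We have $3r_j<\beta_j$ exactly when $n\ge10$ and $r_j<T/5$. By \eqref{eq:sumr}, the latter condition fails for at most two indices.

For $s\ge1$, Theorem \ref{thm:separation}, \eqref{eq:sumr} and the arithmetic--geometric mean inequality also give
\[
N(M)\le\Big(1+\frac{3T}{2\pi s}\Big)^s,
\]
to be compared with the bound $\lfloor1+\sqrt3\,T/(2\pi)\rfloor^s$ of \cite{CFR}.
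\end{rk}

To locate the generators, we replace the box of \cite{CFR} by an ellipsoid. We count its lattice points by the usual comparison with a theta series (see \cite{MO}).

\begin{lemma}\label{lem:theta}
For all $r>0$ and $\theta\in\RR$, we have $\sum_{k\in\ZZ}e^{-(\theta+2\pi k)^2/(8r)}\le e^{r/8}$.
\end{lemma}

\begin{proof}
Put $t=\pi^2/(2r)$ and $\vartheta(t)=\sum_{k\in\ZZ}e^{-tk^2}$. By Poisson summation, the sum in the statement equals $\sqrt{\pi/t}\,\sum_{l\in\ZZ} e^{-\pi^2l^2/t}\cos(l\theta)$. It is therefore largest at $\theta=0$, where its value is $\vartheta(t)=\sqrt{\pi/t}\;\vartheta(\pi^2/t)$. So we must show that $t\log\vartheta(t)\le\pi^2/16=0.616\ldots$ for all $t>0$.

For $t\ge2$ we have
\[
\log\vartheta(t)\le\vartheta(t)-1\le\frac{2e^{-t}}{1-e^{-3t}}\le2.01\,e^{-t},
\]
and hence $t\log\vartheta(t)\le4.02\,e^{-2}<0.55$. For $t\le2$, the same estimate at $\pi^2/t$ gives
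\[
t\log\vartheta(t)=\frac t2\log\frac\pi t+t\log\vartheta\Big(\frac{\pi^2}t\Big)\le\frac\pi{2e}+4.02\,e^{-\pi^2/2}<0.61 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:criterion}
Define
\[
\cK(M)=\Big\{k\in\ZZ^s:\ \sum_{j=1}^s\frac{(\Arg\mu_j+2\pi k_j)^2}{r_j}\le\frac T2\Big\}.
\]
The generators of $M$ are exactly the rate matrices among the $\Log_k(M)$ with $k\in\cK(M)$. In particular, $M$ is embeddable if and only if one of these logarithms is a rate matrix. Moreover, $\#\cK(M)\le\det(M)^{-1/8}$.
\end{thm}

\begin{proof}
The matrix $\Log_k(M)$ has trace $-T$, and the $2s$ numbers $-r_j\pm i(\Arg\mu_j+2\pi k_j)$ are among its eigenvalues. So the first claim follows from Lemmas \ref{lem:logs} and \ref{lem:ellipsoid}. By Lemma \ref{lem:theta} and \eqref{eq:sumr},
\[
\#\cK(M)\le\sum_{k\in\ZZ^s}\exp\Big(\frac T{16}-\sum_{j}\frac{(\Arg\mu_j+2\pi k_j)^2}{8r_j}\Big)\le e^{T/16}\prod_je^{r_j/8}\le e^{T/8}.\qedhere
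\]
\end{proof}

\begin{rk}
The set $\cK(M)$ is easy to list. Since $|\Arg\mu_j|<\pi$, the $j$-th summand in its definition is smallest at $k_j=0$. Hence $(k_1,\dots,k_j)$ extends to a point of $\cK(M)$ if and only if $(k_1,\dots,k_j,0,\dots,0)\in\cK(M)$. Choosing the coordinates one at a time, each in an explicit interval, one visits at most $s\det(M)^{-1/8}$ non-empty partial vectors.
\end{rk}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{Matrices with many generators}

Cycles of length three or four are the classical source of multiple generators (see \cite{Speakman,Davies,CFR}). We couple several of them weakly, so that the eigenvalues become distinct.

\begin{prop}\label{prop:examples}
Let $\ell\in\{3,4\}$ and $r_1,\dots,r_s>0$. There is a normal Markov matrix $M$ of size $\ell s$ with distinct eigenvalues, having exactly $s$ non-real conjugate pairs, of moduli $e^{-r_1},\dots,e^{-r_s}$, and such that
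\[
N(M)\ge\prod_{j=1}^s\Big\lceil\frac{r_j}\pi\cot\frac\pi\ell\Big\rceil .
\]
For $\ell=3$, its determinant can be taken arbitrarily close to $e^{-2(r_1+\dots+r_s)}$.
\end{prop}

\begin{proof}
Let $C$ be the cyclic permutation matrix of size $\ell$, let $\phi=2\pi/\ell$, and put
\[
B(\alpha,\omega)=\frac{\alpha}{2(1-\cos\phi)}\,(C+C^{-1}-2I)+\frac{\omega}{2\sin\phi}\,(C-C^{-1}).
\]
This is a rate matrix whenever $|\omega|\le\alpha\cot(\pi/\ell)$. Its eigenvalues are $0$, $-\alpha\pm i\omega$ and, if $\ell=4$, also $-2\alpha$.

Fix an irreducible tridiagonal $s\times s$ rate matrix $G_0$ with distinct diagonal entries ($G_0=0$ if $s=1$). It is reversible with respect to a positive vector $\nu$, and its eigenvalues are real and simple. Let $G=\varepsilon G_0$ with $\varepsilon>0$, and let $\alpha_j=r_j+G_{jj}$. For $\omega\in\RR^s$, let $Q(\omega)$ be the matrix made of $s\times s$ blocks of size $\ell$ whose $j$-th diagonal block is $B(\alpha_j,\omega_j)+G_{jj}I$, and whose block $(j,l)$, $j\ne l$, has all entries equal to $G_{jl}/\ell$. It is a rate matrix whenever $|\omega_j|\le\alpha_j\cot(\pi/\ell)$ for all $j$.

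On functions that are constant on each block, $Q(\omega)$ acts as $G$. On functions supported on block $j$ with sum zero, it acts as the $j$-th diagonal block. Give weight $\nu_j$ to each state of block $j$. Then the matrices $Q(\omega)$ have a common orthonormal eigenbasis. Their eigenvalues are those of $G$, the numbers $-r_j\pm i\omega_j$ and, if $\ell=4$, the numbers $-2r_j-G_{jj}$. In particular, $e^{Q(\omega)}$ is normal and depends only on $\omega$ modulo $2\pi\ZZ^s$.

Let $m_j=\lceil r_j\cot(\pi/\ell)/\pi\rceil$. For small $\varepsilon$, the eigenvalues of $G$ and the numbers $-2r_j-G_{jj}$ are all distinct, and $\alpha_j\cot(\pi/\ell)>(m_j-1)\pi$. So there is a non-empty open interval of values $\theta_j$ for which the $m_j$ numbers $\theta_j,\theta_j+2\pi,\dots,\theta_j+2\pi(m_j-1)$ have absolute value at most $\alpha_j\cot(\pi/\ell)$. Choose them so that the $2s$ numbers $\pm\theta_j$ are distinct modulo $2\pi$. Then $M=e^{Q(\theta)}$ has the required properties. For $\ell=3$, we have $\log\det(M)=\varepsilon\tr G_0-2\sum_jr_j$.
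\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:logs}, $M$ satisfies Assumption \ref{ass}. So i) and ii) follow from Theorems \ref{thm:separation} and \ref{thm:criterion}. The first lower bound is Proposition \ref{prop:examples} with $\ell=4$.

For the second, put $x=-\log\delta/(2\sqrt3\pi)$ and $s=\lceil x\rceil-1$. Since $\log2/(2\sqrt3\pi)=0.0636\ldots>1/16$, we have $2^s\ge2^{x-1}\ge\frac12\delta^{-1/16}$. If $s=0$, take an embeddable $2\times2$ matrix with determinant $\delta$. Otherwise, apply Proposition \ref{prop:examples} with $\ell=3$ and all $r_j$ equal to a number $r$ with $\sqrt3\pi<r<\sqrt3\pi x/s$. As $e^{-2sr}>\delta$, we get a matrix with $\det(M)\ge\delta$ and $N(M)\ge2^s$.
\end{proof}

\subsection{Normal matrices}

For normal matrices we can use the term $\sum\cE(h_{jl})$ of Lemma \ref{lem:double}, which was discarded above.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
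Put $c=m\pi$, so that $r_j<c$ for all $j$. If $N(M)>m^s$, there are two generators $\Log_k(M)\ne\Log_{k'}(M)$ with $k\equiv k'\pmod m$. Define $S$, $W$ and $J$ as in the proof of Theorem \ref{thm:separation}, and let $p$ be as in Definition \ref{def:normal}. Being polynomials in $M$, the matrices $S$ and $W$ are normal. They annihilate $\one$, hence so do their adjoints, which means that $pS=pW=0$. Thus Lemma \ref{lem:double} applies.

For $j\in J$, choose a unit eigenvector $f_j$ of $M$, for $\mu_j$ or for $\overline{\mu_j}$, such that $Wf_j=i\omega_jf_j$ with $\omega_j=\pi|k_j-k'_j|$. Each $\omega_j$ is a positive integer multiple of $c$. The vectors $f_j,\overline{f_j}$ belong to an orthonormal eigenbasis of $M$, and $W$ annihilates the remaining basis vectors. Both $\cA$ and $\cE$ are diagonal in this basis, and $\cE\ge0$. So $\cA(f_j)=\omega_j$, $\cE(f_j)=r_j$ and, for all $\varphi$,
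\begin{equation}\label{eq:diag}
\cA(\varphi)\le\sum_{q\in J}\omega_q|\ip{f_q}\varphi|^2,\qquad
\cE(\varphi)\ge\sum_{q\in J}r_q\big(|\ip{f_q}\varphi|^2+|\ip{\overline{f_q}}\varphi|^2\big).
\end{equation}

First apply Lemma \ref{lem:double} to the single function $f_j$. Since $f_j^2/|f_j|$ is a unit vector, we get
\[
\omega_j-\tfrac12\max_{q\in J}\omega_q\le r_j\qquad(j\in J).
\]
At an index where the maximum is attained, this gives $\max_q\omega_q<2c$. Hence $\omega_j=c$ for all $j\in J$, and the same inequality gives $r_j\ge c/2$.

Now form the functions \eqref{eq:gh} from the whole family $(f_j)_{j\in J}$, and put $\tau=\sum_{j,l,q\in J}|\ip{f_q}{g_{jl}}|^2$. From the definitions,
\[
\ip{f_q}{h_{jl}}=\overline{\ip{f_j}{g_{ql}}},\qquad\ip{\overline{f_q}}{h_{jl}}=\ip{f_l}{g_{qj}} .
\]
Therefore \eqref{eq:diag} yields $\sum_{j,l}\cA(g_{jl})\le c\tau\le\sum_{j,l}\cE(h_{jl})$. Lemma \ref{lem:double} then gives $c\,\#J\le\sum_{j\in J}r_j$, which contradicts $r_j<c$.

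For sharpness, use Proposition \ref{prop:examples} with $\ell=4$. It gives at least $m^s$ generators if all $r_j\in((m-1)\pi,m\pi)$, and at least $(m+1)^s$ if all $r_j>m\pi$.
\end{proof}

For group-based matrices, which include circulants, the constant $3$ can be replaced by $1$ in each factor separately.

\begin{prop}\label{prop:group}
Let $M$ satisfy Assumption \ref{ass}. Suppose that the states form an abelian group and that $M_{ab}$ depends only on $b-a$. Then $N(M)\le\prod_j\lfloor1+r_j/\pi\rfloor$.
\end{prop}

\begin{proof}
Let $S$ and $W$ come from two different generators $\Log_k(M)$ and $\Log_{k'}(M)$, as before. Every character $\chi$ of the group is an eigenvector of $M$, hence of $S$ and $W$. Write $i\omega(\chi)$ for its eigenvalue under $W$, and $-r(\chi)$ for the real part of its eigenvalue under $S$. Then
\[
\omega(\chi)=\sum_{b\ne0}W_{0b}\Imag\chi(b),\qquad r(\chi)=\frac12\sum_{b\ne0}S_{0b}|1-\chi(b)|^2 .
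\]
The set $\{\chi:\omega(\chi)>0\}$ is a non-empty subset of a finite group and does not contain the identity, so it is not closed under multiplication. Choose $\chi,\psi$ in it with $\omega(\chi\psi)\le0$. By \eqref{eq:dom},
\[
\omega(\chi)+\omega(\psi)-\omega(\chi\psi)=-\sum_{b\ne0}W_{0b}\Imag\big[(1-\chi(b))(1-\psi(b))\big]\le r(\chi)+r(\psi).
\]
So one of $\chi,\psi$ satisfies $0<\omega\le r$. This says that $0<|k_j-k'_j|\le r_j/\pi$ for some $j$, and we conclude as in Theorem \ref{thm:separation}.
\end{proof}

\section{Rate identifiability}\label{sec:ident}

An embeddable matrix has \emph{identifiable rates} if $N(M)=1$. This is known to hold if all diagonal entries of $M$ exceed $1/2$ \cite{Cuthbert72}, or if $\det(M)>e^{-2\pi/\sqrt3}$ \cite[Corollary 3.3]{CFR}. The following condition restricts only the non-real eigenvalues, each one separately, so it allows arbitrarily small determinants.

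\begin{cor}\label{cor:ident}
Let $M$ be as in Theorem \ref{thm:main}. A generator of $M$ is determined by the branches that it takes at the eigenvalues with $|\mu_j|\le e^{-\pi/3}$. In particular, the rates are identifiable if all $|\mu_j|>e^{-\pi/3}$. If $M$ is normal, it suffices that all $|\mu_j|>e^{-\pi}$, and this threshold is optimal.
\end{cor}

\begin{proof}
An index satisfying \eqref{eq:sep} has $r_j\ge\pi/3$. The last claim is Theorem \ref{thm:normal} with $m=1$.
\end{proof}

For $n\ge10$, the threshold $e^{-\pi/3}$ is smaller than that of \cite{Davies}. On the other hand, we do not claim that the unique generator is the principal logarithm, as it is under the hypothesis of \cite{Davies}. Note also that the corollary cannot be obtained by bounding the rates themselves: Gregosiewicz \cite[Remark 11.5]{Greg} showed that finite rate matrices with spectrum in the half-plane $\Real z\ge-1$ can have arbitrarily large norm.

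\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} determines the largest possible number of generators up to a constant factor in the $r_j$, and up to a constant factor in the exponent of the determinant. Some hypothesis on the Jordan form is needed for such a count, since a matrix with a repeated Jordan block can have infinitely many generators \cite[Section 5]{CFR}.

The two optimal constants remain open. The best constant in part i) lies between $1$ and $3$, and Theorem \ref{thm:normal} and Proposition \ref{prop:group} suggest that it is $1$. If so, the factors $\lfloor1+r_j/\pi\rfloor$ that \eqref{eq:old} gives for four states would be valid for any number of states. The best exponent in part ii) lies between $\log2/(2\sqrt3\pi)$ and $1/8$. We expect the lower value, given by weakly coupled cycles of length three, to be the correct one.

\end{document}
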